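# The extended Haagerup planar algebra from a finite orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove by hand that the extended Haagerup subfactor planar algebra exists. Haagerup's connection acts on certain unitary representations of the two principal graphs, and traces summed over a finite orbit give a flat element. We exhibit a finite orbit. One calculation in a five-dimensional space splits one representation, and counting dimensions gives the rest. The proof uses no skein relations, no moments and no classification results.

## 1. Introduction

The principal graphs of a subfactor record the fusion rules of its basic bimodules. Haagerup [H] listed the possible principal graphs for index in $(4,3+\sqrt3)$. Asaeda and Haagerup [AH] realized two of the finite candidates, and Bisch [Bi] and Asaeda–Yasuda [AY] excluded all but one of the others. The survivor is the extended Haagerup pair $\mathcal H_1=(\Gamma,\Gamma')$:

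```
                       P1 - X1 - Z1                               Y1
                      /                                          /
Γ:  0 - 1 - ... - 7                  Γ':  0' - 1' - ... - 7' - R
                      \                                   |      \
                       P2 - X2 - Z2                       S       Y2
```

Bigelow, Morrison, Peters and Snyder [BMPS] settled this case, and we give a new proof of their theorem.

**Theorem 3.4.** *The pair $\mathcal H_1$ occurs as the principal graphs of a subfactor planar algebra.*

The proof in [BMPS] specifies a generator in a space of dimension $148375$ and finds its moments by computer, using matrices as large as $118\times118$. It then derives skein relations, evaluates closed diagrams by the jellyfish algorithm, and identifies the graphs through Haagerup's classification. The further constructions in [GMPPS] follow that outline on other graphs. Earlier, Ikeda [I] had tested flatness of Haagerup's connection numerically.

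We prove flatness by letting the connection act on representations of the graphs. Several ingredients have precedents.

- Composing with a connection and decomposing the result is the method of [AH], where the objects decomposed are themselves connections.
- Our representations are a variant of the locally scalar representations of Kruglyak and Roiter [KR].
- Detecting flat elements by an averaging operator goes back to Ocneanu's compactness argument [EK]. See [K] and [BMWSHV] for formulations with matrix product operators and states.
- Our orbit has the shape of the graph $\Gamma_4$ of [GMPPS]. That graph led us to the orbit, but no result of [GMPPS] is used.

Section 2 describes the connection. Section 3 deduces the theorem from two propositions, and also recalls why the planar algebra is unique. The propositions are proved in §4 and §5, apart from the one explicit calculation, which occupies §6. Appendix A records the arithmetic.

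## 2. Background

### 2.1 Notation for $\mathcal H_1$

Let $y\approx2.3772$ be the largest root of $y^3-2y^2-3y+5$, and put
$$x=y+2,\quad d=\sqrt x,\quad r=y+1,\quad a=y^2-2,\quad e=1/a,\quad g=a-1.$$
The quantum integers with $[2]=d$ include $[3]=r$, $[4]=dy$, $[5]=g^2$, $[7]=a^2$ and $[8]=dya$. Both graphs have norm $d$, with Perron–Frobenius weights
$$d_j=d_{j'}=[j+1],\quad d_{P_i}=ra,\quad d_{X_i}=d_{Y_i}=da,\quad d_{Z_i}=a,\quad d_R=xa,\quad d_S=ya.$$

Choose $t$ with $|t|=1$ and $t+\bar t=1+e$, and set
$$T=t-t^2=1-et,\qquad \nu=y-1-yt,\qquad \beta=et-2.$$
Then
$$|\nu|^2=|\beta|^2=r,\quad \nu+\bar\nu=-e,\quad \beta+\bar\beta=-a,\quad \bar\nu=-t^2\beta,\quad |T|^2=eg.\tag{2.1}$$

Call the even vertices of $\Gamma$ and the odd vertices of $\Gamma'$ *black*, and the others *white*. Join the two graphs by the *vertical edges*
$$j\sim(j\pm1)',\quad P_i\sim7',\quad P_i\sim Y_i,\quad Z_i\sim Y_{3-i},\quad 7\sim R,\quad 7\sim S,\quad X_i\sim R.$$
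These form a copy of $\Gamma$ on the black vertices and a copy of $\Gamma'$ on the white vertices, with the same weights.

### 2.2 The connection

A *cell* $(v,m,v',m')$ consists of edges $vm$ of $\Gamma$ and $v'm'$ of $\Gamma'$, with $v,v'$ black, $v\sim v'$ and $m\sim m'$. Given a function $w$ on cells, put
$$U(v,m,v',m')=\sqrt{\frac{d_vd_{m'}}{d_md_{v'}}}\;w(v,m,v',m').$$
Both functions are taken to vanish on quadruples that are not cells. We call $w$ a *connection* if $w$ is a unitary matrix for each fixed $(v,m')$ and $U$ is a unitary matrix for each fixed $(m,v')$.

Define the blocks of $w$ at $(j,j')$, for $j=2,4,6$, and at $(P_i,R)$ to be respectively
$$\frac1{[j+1]}\begin{pmatrix}-1&\sqrt{[j][j+2]}\\ \sqrt{[j][j+2]}&1\end{pmatrix},\qquad \frac1{\sqrt r}\begin{pmatrix}1&\sqrt y\\ \sqrt y&-1\end{pmatrix},$$
with rows and columns in order of depth. The other blocks are $1\times1$. They equal $1$ except as shown in this table of $w(v,7,7',m')$:
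$$\begin{array}{c|ccc}&6'&R&S\\\hline 6&e^2&1&1\\ P_1&\nu/\sqrt r&1/\sqrt r&\beta/\sqrt r\\ P_2&\bar\nu/\sqrt r&1/\sqrt r&\bar\beta/\sqrt r\end{array}$$

**Lemma 2.1.** *This $w$ is a connection.*

*Proof.* The blocks of $w$ are visibly unitary, and the $1\times1$ blocks of $U$ are $\pm1$. The block of $U$ at $(j,j')$, for $j=1,3,5$, is the first matrix above with its diagonal signs exchanged. Unitarity of the $3\times3$ block at $(7,7')$ amounts to
$$e^2+xa+ya=ar+x+yr=xy^2,\qquad e\nu+x+y\beta=0,\qquad a\nu^2+x+y\beta^2=0.\tag{2.2}$$
All but the last follow by substitution. For the last, use $\nu^2=-e\nu-r$, $\beta^2=-a\beta-r$ and the preceding identity. ∎

### 2.3 Flat elements

Draw elements of the graph planar algebra [J2] with all their strings on one side. A positive $n$-box $f$ is then a function on closed paths $\gamma=(v_0,m_1,v_1,\dots,m_n,v_n)$ based at black vertices. Write $f_v$ for its part based at $v$. For paths $\gamma$ in $\Gamma$ and $\gamma'$ in $\Gamma'$, put
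$$K(\gamma',\gamma)=\prod_{i=1}^n w(v_{i-1},m_i,v'_{i-1},m'_i)\,\overline{U(v_i,m_i,v'_i,m'_i)}.$$
For $v\sim v'$, these entries define a map $K_{v'v}$ from $\ell^2(\text{closed paths at }v)$ to $\ell^2(\text{paths ending at }v')$. It is an isometry, being the restriction of a product of $2n$ unitaries.

A pair $(f,f')$ is *flat* if $K_{v'v}f_v=f'_{v'}$ whenever $v\sim v'$. Negative boxes are treated in the same way, with white base points. We use the following standard fact ([J1, §2.11], [MP, §1.3]; see also [EK]).

> For any connection, the flat pairs form a planar $*$-subalgebra $\mathcal P$ of $GPA(\Gamma)\oplus GPA(\Gamma')$.

A flat $0$-box is constant along vertical edges, so $\dim\mathcal P_{0,\pm}=1$. Positivity and sphericality are inherited from the graph planar algebras [J2]. Thus $\mathcal P$ is a subfactor planar algebra of modulus $d$. The whole difficulty is to show that it is larger than Temperley–Lieb.

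## 3. Existence and uniqueness

### 3.1 Existence

**Definition 3.1.** A *representation* $V$ of $\Gamma$ or $\Gamma'$ assigns finite-dimensional Hilbert spaces $V_v^+,V_v^-$ to each black vertex $v$, and a unitary
$$J_m:\bigoplus_{v\text{ adjacent to }m}V_v^+\longrightarrow\bigoplus_{v\text{ adjacent to }m}V_v^-$$
to each white vertex $m$. Writing $J_m[u,v]$ for the block from $v$ to $u$, we require
$$\sum_{m\text{ adjacent to }v}d_m\,J_m[v,v]=0\quad\text{for every black }v.\tag{3.1}$$

A morphism is a family of linear maps on the spaces $V_v^\pm$ that intertwines the $J_m$. The adjoint of a morphism is a morphism, so every representation is an orthogonal sum of irreducibles. The *character* of $V$ is the $8$-box
$$\chi_V(\gamma)=\prod_{i=1}^8\sqrt{\frac{d_{m_i}}{d_{v_i}}}\cdot\operatorname{Tr}\bigl(J^*_{m_1}[v_0,v_1]\,J_{m_2}[v_1,v_2]\cdots J^*_{m_7}[v_6,v_7]\,J_{m_8}[v_7,v_8]\bigr).$$
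From now on $K$ denotes the matrix $K(\gamma',\gamma)$ on closed paths of length $16$.

**Proposition 3.2.** *There are additive functors $F$, from representations of $\Gamma$ to those of $\Gamma'$, and $\bar F$, in the other direction, such that:*

1. *$(FV)^\pm_{v'}=\bigoplus_{v\sim v'}V^\pm_v$ and $(\bar FW)^\pm_v=\bigoplus_{v'\sim v}W^\pm_{v'}$;*
2. *$\operatorname{Hom}(FV,W)\cong\operatorname{Hom}(V,\bar FW)$;*
3. *$\chi_{FV}=K\chi_V$ and $\chi_{\bar FW}=K^*\chi_W$.*

**Proposition 3.3.** *There are representations with the following values of $\dim V^+_v$.*

| on $\Gamma$ | $(0,2,4,6;\,P_1,P_2;\,Z_1,Z_2)$ | on $\Gamma'$ | $(1',3',5',7';\,Y_1,Y_2)$ |
|---|---|---|---|
| $M_0$ | $(1,1,1,1;\,1,0;\,0,1)$ | $M_1$ | $(1,1,1,1;\,1,0)$ |
| $M_2$ | $(0,1,1,1;\,1,1;\,0,0)$ | $M_3$ | $(0,1,1,2;\,0,1)$ |
| $M_4$ | $(0,0,1,2;\,1,2;\,1,0)$ | $M_5$ | $(0,0,1,2;\,1,1)$ |
| $M_6$ | $(0,0,0,1;\,2,1;\,0,1)$ | $M_7$ | $(0,0,0,2;\,2,0)$ |
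| | | $L$ | $(0,0,1,1;\,0,1)$ |

*The values of $\dim V_v^-$ are obtained by exchanging the subscripts $1$ and $2$ on the vertices. These representations satisfy*
$$\begin{aligned}
FM_0&\cong2M_1,& FM_2&\cong M_1\oplus M_3,& FM_4&\cong M_3\oplus L\oplus M_5,\\
FM_6&\cong M_5\oplus M_7,& \bar FM_1&\cong M_0\oplus M_2,& \bar FM_3&\cong M_2\oplus M_4,\\
\bar FL&\cong M_4,& \bar FM_5&\cong M_4\oplus M_6,& \bar FM_7&\cong2M_6.
\end{aligned}$$

We prove these propositions in §4 and §5. One observation will be used twice. In any representation with the dimensions of $M_0$,
$$J_1,\ J_3,\ J_5,\ J_7\ \text{ are antidiagonal }2\times2\text{ matrices}.\tag{3.2}$$
Indeed, (3.1) gives $J_1[0,0]=0$, unitarity gives $J_1[2,2]=0$, (3.1) gives $J_3[2,2]=0$, and so on.

**Theorem 3.4.** *The subfactor planar algebra $\mathcal P$ has principal graphs $\mathcal H_1$.*

*Proof.* The multiplicities in Proposition 3.3 form an irreducible nonnegative $9\times9$ matrix. Both functors multiply $\sum_vd_v\dim V^+_v$ by $d$, so this matrix has Perron–Frobenius eigenvalue $d$. Use a positive eigenvector of its transpose to weight the characters. This gives positive combinations $f$ of the four characters on $\Gamma$, and $f'$ of the five on $\Gamma'$, with $Kf=df'$ and $K^*f'=df$. Hence
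$$\sum_{v\sim v'}d_vd_{v'}\Bigl\|K_{v'v}\frac{f_v}{d_v}-\frac{f'_{v'}}{d_{v'}}\Bigr\|^2=d\|f\|^2+d\|f'\|^2-2\operatorname{Re}\langle Kf,f'\rangle=0.$$
So the vectors $f_v/d_v$ and $f'_{v'}/d_{v'}$ form an element of $\mathcal P_{8,+}$.

Only $M_0$ contributes to $f_0$. By (3.2), its character is nonzero on the path from $0$ to $P_1$ and back. It vanishes on the path from $0$ to $P_2$ and back, since $(M_0)^+_{P_2}=0$. Temperley–Lieb elements are symmetric in the two arms, so $\mathcal P_{8,+}\ne TL_8$.

Let $A_n$ and $A'_n$ be the path algebras of $\Gamma$ and $\Gamma'$ based at $0$ and $0'$. Restriction gives $*$-homomorphisms $\mathcal P_{n,+}\to A_n$ and $\mathcal P_{n,-}\to A'_n$ that respect inclusions and Jones projections. They are injective, because the scalar $\operatorname{tr}(b^*b)$ can be evaluated at any one base point.

We have $A_n=TL_n$ for $n\le7$ and $\dim A_8=\dim TL_8+1$, so $\mathcal P_{n,+}=A_n$ for $n\le8$. Since $\Gamma$ does not branch again, $A_8$ and the Jones projections generate the later $A_n$. Thus $\mathcal P_{n,+}=A_n$ for all $n$.

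For $n\le9$, counting paths gives $\dim A_n'=\dim A_n=\dim\mathcal P_{n,-}$. The later $A'_n$ are generated by $A'_9$ and the Jones projections. Thus $\mathcal P_{n,-}=A'_n$ for all $n$, and the principal graphs are $\Gamma$ and $\Gamma'$. ∎

### 3.2 Uniqueness

For completeness we recall the argument by uniqueness of the connection, which goes back to Haagerup [H]. It applies equally to the other tail lengths in his family $\mathcal H_k$.

**Proposition 3.5.** *Up to isomorphism, only one subfactor planar algebra has principal graphs $\mathcal H_1$.*

*Proof.* A finite depth subfactor planar algebra is the flat subalgebra of a connection on its principal graphs. Rescaling the connection by phases attached to edges preserves the isomorphism class [MP, Theorem 1.2 and §1.4].

Duality preserves depth and weight. This forces the vertical edges of §2.1, except that it does not say which $Z_j$ meets $Y_i$ once we label so that $P_i\sim Y_i$. The block of $U$ at $(X_1,Y_2)$ must be square, so $Z_1\sim Y_2$.

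The $1\times1$ and $2\times2$ blocks determine $|w|$. Make row $6$ and column $R$ of the $3\times3$ block positive. Orthogonality leaves at most two choices for row $P_1$, each of which determines row $P_2$. Exchanging the arms swaps these choices.

Now work outwards through the $2\times2$ blocks. Each has one entry already fixed. Its two off-diagonal cells contain unused edges, so they can be made positive, and unitarity fixes the fourth entry. Finally, the two cells containing a $Z_i$ also have unused edges. ∎

## 4. The action of the connection

*Proof of Proposition 3.2.* Define the spaces of $FV$ by (1). For each $m'$, the blocks of $w$ give unitaries
$$\bigoplus_{m\sim m'}\ \bigoplus_{v\text{ adjacent to }m}V_v^\pm\longrightarrow\bigoplus_{v'\text{ adjacent to }m'}(FV)^\pm_{v'}.$$
Use them to transport $\bigoplus_{m\sim m'}J_m$ to a unitary $J_{m'}$. Explicitly,
$$J_{m'}[(u',u),(v',v)]=\sum_m w(u,m,u',m')\,J_m[u,v]\,\overline{w(v,m,v',m')}.\tag{4.1}$$
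Unitarity of $U$ gives
$$\sum_{m'}d_{m'}J_{m'}[(v',u),(v',v)]=\delta_{uv}\frac{d_{v'}}{d_v}\sum_md_mJ_m[v,v]=0,$$
so $FV$ is a representation. Define $\bar F$ in the same way, exchanging the graphs and replacing $w$ by $\overline U$.

For (2), maps $\phi^\pm_{v'v}:V^\pm_v\to W^\pm_{v'}$ form a morphism $FV\to W$ exactly when
$$\sum_u w(u,m,u',m')\,\phi^-_{u'u}J^V_m[u,v]=\sum_{v'}w(v,m,v',m')\,J^W_{m'}[u',v']\,\phi^+_{v'v}$$
for all edges $vm$ and $u'm'$ with $m\sim m'$. The condition for a morphism $V\to\bar FW$ is the same equation with $U$ in place of $w$. Multiplying $\phi^\pm_{v'v}$ by $\sqrt{d_{v'}/d_v}$ converts solutions of the first into solutions of the second.

For (3), rewrite (4.1) as
$$\sqrt{\tfrac{d_{m'}}{d_{v'}}}\,J_{m'}[(u',u),(v',v)]=\sum_m w(u,m,u',m')\,\overline{U(v,m,v',m')}\,\sqrt{\tfrac{d_m}{d_v}}\,J_m[u,v].$$
The same formula holds for $J^*$. Multiplying around a closed path and taking the trace gives $\chi_{FV}=K\chi_V$. For $\bar F$ the resulting coefficient is $\overline{K(\gamma',\gamma)}$, because the ratios of weights cancel around a closed path. ∎

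We refer to (2) as *reciprocity*.

## 5. The finite orbit

The following proposition is the only place where we calculate with a particular representation. It is proved in §6.

**Proposition 5.1.** *There are irreducible representations $L,M_3,M_4,M_5$, with the dimensions listed in Proposition 3.3, such that $\bar FL=M_4$ and $FM_4\cong M_3\oplus L\oplus M_5$.*

Say that an operator *preserves* a pair of subspaces $\Pi^\pm$ if it maps $\Pi^+$ into $\Pi^-$ and its adjoint maps $\Pi^-$ into $\Pi^+$.

**Lemma 5.2.** *Let $W$ be a representation of $\Gamma'$, and let $\Pi^\pm\subset W^\pm_{7'}$ be preserved by $J_S$ and $J_{6'}[7',7']$. Let $\Sigma^+$ and $\Sigma^-$ be the projections of $J_R^*\Pi^-$ and $J_R\Pi^+$ to the spaces over $Y_1,Y_2$. If each $\Sigma^\pm$ lies over a single $Y_i$, then $W$ has a subrepresentation equal to $\Pi^\pm$ over $7'$ and to $\Sigma^\pm$ over $Y_1,Y_2$.*

*Proof.* By (3.1), $J_R[7',7']$ also preserves $\Pi^\pm$. For $m=R$ or $6'$, the unitary $J_m$ maps $\Pi^++J_m^*\Pi^-$ onto $J_m\Pi^++\Pi^-$. These two spaces are the direct sums of $\Pi^\pm$ with subspaces over the other neighbours of $m$.

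For $m=R$ those subspaces are $\Sigma^\pm$. For $m=6'$ they form a pair over $5'$ that is preserved by $J_{6'}[5',5']$, hence by $J_{4'}[5',5']$. Repeat this step down the tail. ∎

*Proof of Proposition 3.3.* Suppose that $V$ is irreducible and $W$ is a nonzero summand of $FV$. By reciprocity, each irreducible summand of $W$ contributes a copy of $V$ to $\bar FW$. Therefore
$$\bar FW\cong V\oplus V',\quad\text{and if $W$ is reducible then $V'$ contains $V$.}\tag{5.1}$$
The same holds with $F$ and $\bar F$ exchanged.

Starting from Proposition 5.1, define $M_2,M_1,M_0$ and then $M_6,M_7$ successively by
$$\bar FM_3\cong M_4\oplus M_2,\qquad FM_2\cong M_3\oplus M_1,\qquad \bar FM_1\cong M_2\oplus M_0,$$
$$\bar FM_5\cong M_4\oplus M_6,\qquad FM_6\cong M_5\oplus M_7.$$
Proposition 3.2(1) gives the listed dimensions. They show that $M_1\not\supset M_3$, $M_0\not\supset M_2$ and $M_7\not\supset M_5$. By (5.1), each of $M_2$, $M_1$ and $M_6$ is therefore irreducible, which justifies the next step in each chain.

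Both ends are reducible. By (3.2), $M_0$ has a subrepresentation consisting of its $+$ spaces at $0,4,P_1$ and its $-$ spaces at $2,6,Z_1$. In $M_7$, both $J_S$ and $J_{6'}$ are unitaries between the planes over $7'$. Apply Lemma 5.2 to an eigenline $\Pi^+$ of $J_S^*J_{6'}$ and to $\Pi^-=J_S\Pi^+$.

Now (5.1) gives $FM_0\supset2M_1$ and $\bar FM_7\supset2M_6$. The dimensions agree, so both are equalities. ∎

## 6. Splitting $F\bar FL$

### 6.1 The representation $L$

Put
$$\zeta=-\frac{\nu}{t\bar\nu},\qquad h=\frac{[5]}{[7]}=(1-e)^2,\qquad B=h\zeta,\qquad C=-\frac{y+aB}{x}.$$
Then $|\zeta|=1$, $|B|\approx0.53$ and $|C|\approx0.86$. Give $L$ the dimensions in Proposition 3.3. Listing $7'$ first in each matrix, set
$$J_S=1,\quad J_{4'}=\bar\zeta,\quad J_{6'}=\begin{pmatrix}B&\sqrt{1-|B|^2}\\ \sqrt{1-|B|^2}&-\bar B\end{pmatrix},\quad J_R=\begin{pmatrix}C&\sqrt{1-|C|^2}\\ \sqrt{1-|C|^2}&-\bar C\end{pmatrix}.$$
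The choices of $h$ and $C$ give (3.1). The off-diagonal entries are nonzero, so $L$ is irreducible.

### 6.2 The representation $V=\bar FL$

Let $E^\pm=V_6^\pm\oplus V^\pm_{P_1}\oplus V^\pm_{P_2}$, and write $J=J_7:E^+\to E^-$. A vector in $E^\pm$ has five coordinates $(k;z_0,z_1,z_2;l)$:

- $k$ lies in $L_{5'}\subset V_6$;
- $z_0,z_1,z_2$ lie in the copies of $L_{7'}$ in $V_6,V_{P_1},V_{P_2}$;
- $l$ lies in $L^+_{Y_2}\subset V^+_{P_2}$, or in $L^-_{Y_1}\subset V^-_{P_1}$.

Take $z_0,z_1,z_2$ to be the orthonormal coordinates multiplied by $a,\sqrt a,\sqrt a$. The $3\times3$ block of $U$ sends them to components at $m'=6',R,S$. Up to the factors $\sqrt{d_{m'}}/[8]$, these components are
$$s=e^2z_0+\nu z_1+\bar\nu z_2,\qquad c=z_0+z_1+z_2,\qquad q=z_0+\beta z_1+\bar\beta z_2.$$
By the definition of $\bar F$, the map $J$ acts on $(s,k)$, $(c,l)$ and $q$ through the matrices $J_{6'}$, $J_R$ and $J_S$ of $L$. After rescaling $k$ and $l$ by positive constants, $Jz^+=z^-$ is therefore equivalent to
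$$s^-=k^++Bk^-,\quad s^+=k^-+\bar Bk^+,\quad c^-=l^++Cl^-,\quad c^+=l^-+\bar Cl^+,\quad q^-=q^+.\tag{6.1}$$
It follows that the antiunitary $\Theta(k;z_0,z_1,z_2;l)=(\bar k;\bar z_0,\bar z_2,\bar z_1;\bar l)$, from $E^\pm$ to $E^\mp$, satisfies $\Theta J\Theta=J^*$.

Put $\sigma=-e\zeta$, and define $\xi,\varepsilon\in E^+$ and $\eta,\theta,\delta\in E^-$ by
$$\begin{aligned}
\xi&=(\zeta/r;\ 1,0,0;\ 0),&\eta&=\Bigl(-\frac er;\ \sigma,\ -\frac e{t\bar\nu}-\frac1g,\ \frac\nu{g\bar\nu};\ 1\Bigr),\\
\varepsilon&=(0;\ 0,1,0;\ 0),&\theta&=\Bigl(\nu;\ -\frac{rT}y,\ -\frac Cy,\ -\frac{\nu T}{gy};\ 1\Bigr),\\
&&\delta&=\bigl(t^2(e^2-7+e/\nu);\ -et\nu,\ C,\ -t^3;\ -y\bigr).
\end{aligned}$$
We write $\eta_i,\theta_i$ for the $z_i$-coordinates. Note that the $V_6$-part of $\eta$ is $\sigma\Theta\xi$, and that
$$\sigma+\nu\eta_1+\bar\nu\eta_2=0.\tag{6.2}$$

**Lemma 6.1.** *We have $J\xi=\eta$, $J\varepsilon=\theta$ and $J(-t^3\Theta\delta)=\delta$.*

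*Proof.* We check (6.1), using the identities of Appendix A.

For $\xi$, $(s,c,q)=(e^2,1,1)$. For $\eta$, $(s,c,q)=(re^2\zeta,C,1)$ by (6.2) and (A1)–(A3). The equations reduce to $h-e=re^2$ and $1-he=r^2e^2$, both of which hold.

For $\varepsilon$, $(s,c,q)=(\nu,1,\beta)$. For $\theta$, (A1) and (A4) give $c=C$ and $q=\beta$. By (2.2), every vector satisfies $a\bar\nu s+xc+y\bar\beta q=xy^2z_1$, and this gives $s(\theta)=B\nu$.

For the third pair, symmetry leaves three conditions on $\delta$:
$$c=y(t^3-C),\qquad q=-t^3\bar q,\qquad s=-t^3\bar k+Bk.$$
The first follows from (A1). The second follows from (A5), which says that $q=-yT/g$. The third, multiplied by $\bar\nu/t$, is (A6). ∎

The $V_6$-part of $\theta$ is not a multiple of $\Theta\xi$, since it has $|k/z_0|=y/\sqrt{reg}>1$.

**Lemma 6.2.** *The representation $V$ is irreducible.*

*Proof.* The vector $\Theta\xi$ is an eigenvector of $J[6,6]J[6,6]^*$ with eigenvalue $e^2=[4]^2/[8]^2$. The block $J_5[6,6]$ is a $2\times2$ corner of a $3\times3$ unitary, so it has a singular value $1$. By (3.1), the other eigenvalue is therefore $[6]^2/[8]^2$.

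The $V_6$-part of $\theta$ is not parallel to $\Theta\xi$. Nor is it orthogonal, since $\langle\theta,\Theta\xi\rangle=\langle\varepsilon,\Theta\eta\rangle\ne0$. So the irreducible summand containing the line $V^+_{P_1}=\mathbb C\varepsilon$ contains $V_6^-$, and hence also $V_6^+$.

Its complement $V'$ vanishes at $6$. It also vanishes at $4$, since otherwise $J_3[4,4]$ and $J_5[4,4]$ would both be unitary, contradicting (3.1). Then $FV'$ vanishes at $5'$ and cannot contain $L$. Reciprocity gives $V'=0$. ∎

### 6.3 A subrepresentation of $FV$

In this subsection $J_S,J_{6'},J_R$ are the unitaries of $FV$, whose spaces over $7'$ are $E^\pm$. Let $D(\lambda_1,\lambda_2)$ act as $1$ on $V_6$ and as $\lambda_i$ on $V_{P_i}$. The unitaries
$$\Psi=D(\nu/\sqrt r,\ \bar\nu/\sqrt r),\qquad\Phi=D(\bar\beta/\sqrt r,\ \beta/\sqrt r)$$
commute with $\Theta$. Define
$$\alpha=\Psi\eta,\qquad\omega=D(\sqrt r,\sqrt r)\,\delta,\qquad\Pi^-=\operatorname{span}(\alpha,\omega),\qquad\Pi^+=\Theta\Pi^-.$$

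**Lemma 6.3.**

1. *The spaces $\Pi^\pm$ are planes, and $J_S\Pi^+=\Pi^-$.*
2. *$J_{6'}[7',7']\,\Theta\alpha=-re\bar\sigma\,\alpha$ and $J_{6'}[7',7']^*\alpha=-re\sigma\,\Theta\alpha$.*
3. *$J_R(-t^3\Theta\omega)=\omega$.*
4. *$J_R^*\alpha$ has no component over $Y_1$, and $J_R\Theta\alpha$ has none over $Y_2$.*

*Proof.* (1) By (4.1), $J_S=\Phi^*J\Phi$. So we must show that the antilinear involution $J\Theta$ preserves the span of
$$p=\Phi\alpha=D(\bar\mu,\mu)\eta,\qquad p'=\Phi\omega=D(\bar\beta,\beta)\delta.$$
Here $\mu=\beta/\nu$ has modulus one, and it is not real because $\mu+\bar\mu=-e/r$.

By (6.2) and (A1), $q$ vanishes on $p$ and $p'$, and hence on $J\Theta p$. Since $q(\Theta\xi)=1$, we may check linear relations among these three vectors modulo $\Theta\xi$. We have
$$p=\bar\mu\eta+(1-\bar\mu)\sigma\,\Theta\xi+(\mu-\bar\mu)\eta_2\,\Theta\varepsilon,$$
$$J\Theta p=\mu\,\Theta\xi+(1-\mu)\bar\sigma\,\eta+(\bar\mu-\mu)\bar\eta_2\,\theta.$$
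Now $\mu\bar\sigma\eta_2/\bar\eta_2=-e/t$ by (2.1), and $1-\mu=g/(t\nu)$ by (A2). Eliminating $\eta$ gives
$$J\Theta p-\mu(1-\mu)\bar\sigma\,p\equiv(\bar\mu-\mu)\bar\eta_2\bigl(\theta+(eg/\bar\beta)\,\Theta\varepsilon\bigr).$$
On the other hand, $p'+y\bar\beta\theta$ has no $V_{P_1}$-part. Its $V_6$-part is a multiple of $\Theta\xi$ by (A7), and its $z_2$-coordinate is $-egy$ by (A8). Thus
$$p'\equiv-y\bar\beta\bigl(\theta+(eg/\bar\beta)\,\Theta\varepsilon\bigr).$$
So $\operatorname{span}(p,p')=\operatorname{span}(p,J\Theta p)$, which is invariant. The $V_6$-parts of $p$ and $p'$ are independent, so this span is a plane.

(2) Let $G$ act as $e^2=1-re$ on $V_6$ and as $1$ elsewhere. Formula (4.1), with $J_5[6,6]$ eliminated by (3.1), reads
$$\Psi^*J_{6'}[7',7']\Psi=GJG-xy^2e^2J[6,6].$$
Since $G\Theta\eta=\Theta\eta-re\bar\sigma\xi$, this operator sends $\Theta\eta$ to
$$-re\bar\sigma\,\eta+e^4(a^2+r^2-xy^2)\,\Theta\xi=-re\bar\sigma\,\eta.$$
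Conjugating by $\Theta$ gives the statement about the adjoint.

(3) The unitary $J_R$ is transported from $J\oplus J_{X_1}\oplus J_{X_2}$. Under this identification, $D(\sqrt r,\sqrt r)z$ corresponds to $(z,\sqrt y\,z_{P_1},\sqrt y\,z_{P_2})$. Lemma 6.1 handles the first component.

By (3.1), $J_{X_i}[P_i,P_i]=-yJ[P_i,P_i]$. The $P_1$-part of $-t^3\Theta\delta$ is $\varepsilon$. Since $V^-_{Z_1}=0$, we get $J_{X_1}\varepsilon=-y\theta_{P_1}=\delta_{P_1}$, as required. The same argument applies to $J_{X_2}^*$, using $V^+_{Z_2}=0$ and $\Theta$.

(4) We have $(FV)^+_{Y_1}=V^+_{P_1}$. By the description in (3), the $Y_1$-component of $J_R^*D(\sqrt r,\sqrt r)z$ is
$$\sqrt{y/r}\,\bigl((J^*z)_{P_1}+yJ^*[P_1,P_1]z_{P_1}\bigr)=\sqrt{y/r}\,\bigl(J^*D(r,1)z\bigr)_{P_1}.$$
For $\alpha$, the vector $D(r,1)z$ is
$$D(\nu,1/\nu)\eta=\nu\eta+(1-\nu)\sigma\,\Theta\xi+(1/\nu-\nu)\eta_2\,\Theta\varepsilon.$$
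Its image under $J^*$ has $z_1$-coordinate
$$\frac{1-\nu}\nu\bigl(\nu\sigma\bar\eta_2+(1+\nu)\eta_2\bar\theta_2\bigr)=\frac{1-\nu}{\nu}\Bigl(\frac{e\nu}{gt}-\frac{\nu|T|^2}{g^2t}\Bigr)=0,$$
where we used $1+\nu=yT/t$ and (2.1). Conjugating this calculation by $\Theta$ gives the other claim. ∎

*Proof of Proposition 5.1.* Put $M_4=V$, which is irreducible by Lemma 6.2. Over $7'$, condition (3.1) for $FV$ reads
$$aJ_{6'}[7',7']+xJ_R[7',7']+yJ_S=0.$$
Together with Lemma 6.3(1)–(3), this shows that $J_{6'}[7',7']$ preserves $\Pi^\pm$. By Lemma 6.3(3)–(4), Lemma 5.2 applies. It gives a subrepresentation $M_3$ that has dimension $2$ over $7'$. Over the $Y_i$, it has at most a line at $Y_2$ on the $+$ side and a line at $Y_1$ on the $-$ side.

The dimensions of $FV$ are $(0,1,3,5;1,3)$. If $N$ is an irreducible summand of $FV$, then $\bar FN\supset V$. Looking at the vertices $Z_1$, $Z_2$ and $4$ gives
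$$N^+_{Y_2}\ne0,\qquad N^-_{Y_1}\neq0,\qquad N^\pm_{3'}\oplus N^\pm_{5'}\ne0.\tag{6.3}$$
Hence $M_3$ is irreducible and has both lines. Reciprocity also gives $L\subset FV$, so $FV\cong M_3\oplus L\oplus M_5$ for some $M_5$. Since $\dim(M_5)^+_{Y_2}=1$, (6.3) shows that $M_5$ is irreducible too.

It remains to distribute the dimensions over $3'$ and $5'$. By Lemma 6.3(2), the block $J_{6'}[7',7']$ of $M_3$ has the singular value $re^2=[3]/[7]<1$. So $M_3$ is nonzero at $5'$. If it vanished at $3'$, then its block $J_{4'}[5',5']$ would be unitary. By (3.1) and unitarity of $J_{6'}$, every singular value of $J_{6'}[7',7']$ would then be $[5]/[7]$ or $1$, a contradiction.

So $M_3$ takes the one dimension over $3'$, and (6.3) makes $M_5$ nonzero at $5'$. Each of the three summands therefore has dimension $1$ at $5'$, and all dimensions are as listed. ∎

This completes the proof of Theorem 3.4.

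## Appendix A. Arithmetic

Every number in $\mathbb Q(e,t)$ reduces to the form $u+u't$, with $u,u'$ quadratic polynomials in $e$, by the rules
$$e^3=-1+4e-e^2,\qquad t^2=(1+e)t-1,\qquad\bar t=1+e-t.$$
The real constants are
$$y=3-2e-e^2,\quad a=4-e-e^2,\quad 1/g=y-2,\quad eg=1-e,\quad re=1-e^2.$$
The following products are useful:
$$\begin{aligned}
\bar\nu&=(2-a)+yt,&\bar\beta&=(2-a)-et,\\
t\nu&=y+(2-a)t,&t\bar\nu&=-y+(y-1)t,\\
\nu\bar\beta&=(e^2-3)+xt,&\bar\nu\zeta&=(2e+e^2)+(y-1)t,\\
t^3&=-(1+e)+(2e+e^2)t,&\bar\beta t^3&=(2+e)-(3e+e^2)t,\\
y\nu^2&=(e^2-9)+(1+2e)t,\qquad&\beta C&=(3-3e-2e^2)+(-2+3e+e^2)t.
\end{aligned}$$
In each line below, every expression reduces to the last one.

$$\bar\nu C=t^3\bar\nu+et=-T(\bar\nu+1/g)=e(\nu-1)\bar t+(\nu-\bar\nu)/g=(2e+e^2)-(1+3e+e^2)t\tag{A1}$$

$$t(\nu-\beta)=g=3-e-e^2\tag{A2}$$

$$eg\,\bar t^{\,2}+(\nu\bar\beta-\bar\nu\beta)/g=\bar\nu=(-2+e+e^2)+(3-2e-e^2)t\tag{A3}$$

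$$T(r+\nu\bar\beta/g)=-\beta(y+C)=(3-e)+(1-2e)t\tag{A4}$$

$$-et\nu+\beta C-\bar\beta t^3=-yT/g=-(3e+e^2)+(-1+4e+2e^2)t\tag{A5}$$

$$-e^3r+e\nu+t^2\bar\nu(\nu-\bar\nu)=(7-e^2)(\bar\nu+h\nu)-e(1+h)=(-7-e+6e^2)+(10-7e-4e^2)t\tag{A6}$$

$$y\nu^2-t\bar\nu T=e^2-7\tag{A7}$$

$$\nu\bar\beta T/g=t\bar\nu+egy=(-1+e+e^2)+(2-2e-e^2)t\tag{A8}$$
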